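\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\OO}[1]{\overline{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Triangles and $4$-Cliques in Graphs with Bounded Independence Number:\\ Proofs without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,k,l)$ be the least number of $k$-cliques in an $n$-vertex graph with no independent set of size $l$. Using computer-generated certificates, Pikhurko and Vaughan solved the problem of determining $f(n,k,l)$, for large $n$, for eight pairs $(k,l)$. We give short proofs, checkable by hand, of their asymptotic, stability and exact results for five of these pairs: $(3,l)$ with $4\le l\le 7$, and $(4,3)$. The pairs $(5,3)$, $(6,3)$ and $(7,3)$ are not covered.
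\end{abstract}

\section{Introduction}

We begin with the terms needed to state the results. For a graph $G$, we write $\OO G$ for its complement, $\alpha(G)$ for its independence number and $P(K_k,G)$ for the number of its $k$-cliques. An \emph{expansion} of a graph $F$ is obtained by replacing each vertex $i$ by a clique $V_i$ and each edge $ij$ by all edges between $V_i$ and $V_j$. It is \emph{uniform} if the sizes of the parts differ by at most one. Two graphs of the same order are \emph{$m$-close} if at most $m$ changes of adjacency turn one into a copy of the other.

In 1962, Erd\H os~\cite{Er} introduced the function
$$
 f(n,k,l)=\min\{P(K_k,G): |V(G)|=n,\ \alpha(G)<l\}
$$
and asked whether it is attained by $l-1$ disjoint cliques of nearly equal sizes. For $(k,l)=(3,3)$ and large $n$ this is true by the work of Goodman~\cite{Go} and Lorden~\cite{Lo}. Nikiforov~\cite{Ni1} proved that the limit $c_{k,l}=\lim_{n\to\infty} f(n,k,l)/\binom nk$ exists and that the answer is negative in general. For instance, expansions of the pentagon $C_5$ give $c_{4,3}\le 3/25<1/8$. He later proved the matching lower bound for almost regular graphs~\cite{Ni2}.

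Further cases were settled with the flag algebras of Razborov~\cite{Ra}. Das, Huang, Ma, Naves and Sudakov~\cite{DHMNS} treated $(3,4)$ and $(4,3)$ in a self-contained paper built on solutions of semi-definite programs. Independently, Pikhurko and Vaughan~\cite{PV} treated $(3,l)$ for $4\le l\le7$ and $(k,3)$ for $4\le k\le 7$. Their certificates are verified by computer; the one for $(3,7)$ involves an inequality for every $8$-vertex graph with independence number at most $6$. The later results on stronger forms of stability~\cite{PST} and on the pairs $(4,5)$ and $(8,3)$, see~\cite{PPSS,BP}, are also computer-assisted.

Here we reprove the three main theorems of~\cite{PV} in the following cases:
\begin{equation}\label{eq:cases}
 k=3,\ \ 3\le l\le 7,\ \ F=\OO K_{l-1};\qquad\qquad k=4,\ \ l=3,\ \ F=C_5.
\end{equation}
This falls short of the full theorems of~\cite{PV}: we have no new proof for $(5,3)$, $(6,3)$ or $(7,3)$. In the cases~\eqref{eq:cases} the conclusions are the same as in~\cite{PV}.

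\begin{theorem}[Asymptotic Result]\label{th:asympt}
We have $c_{3,l}=(l-1)^{-2}$ for $3\le l\le 7$, and $c_{4,3}=3/25$. In all these cases, $f(n,k,l)=c_{k,l}\binom nk+O(n^{k-1})$.
\end{theorem}

The upper bounds come from uniform expansions of $F$. Indeed, $k$ independent uniform vertices of $F$ are pairwise adjacent or equal with probability $(l-1)^{-2}$ in the first case and $5(2^4-1)/5^4=3/25$ in the second.

\begin{theorem}[Stability Property]\label{th:stab}
Let $k,l,F$ be as in~\eqref{eq:cases}. If $G$ has order $n\to\infty$, $\alpha(G)<l$ and $P(K_k,G)\le (c_{k,l}+o(1))\binom nk$, then $G$ is $o(n^2)$-close to a uniform expansion of $F$.
\end{theorem}

\begin{theorem}[Exact Result]\label{th:exact}
Let $k,l,F$ be as in~\eqref{eq:cases} and let $n$ be sufficiently large. If $G$ has order $n$, $\alpha(G)<l$ and $P(K_k,G)=f(n,k,l)$, then some expansion of $F$ is a spanning subgraph of $G$.
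\end{theorem}

For $k=3$, Theorem~\ref{th:exact} and convexity show that the construction of Erd\H os is optimal when $l\le 7$ and $n$ is large.

The only outside result that we use is the Motzkin--Straus inequality. We need no computer calculation and no removal lemma. As far as we know, no proof checkable by hand was available for $(3,5)$, $(3,6)$ or $(3,7)$.

All cases with $k=3$ are handled by one induction on $l$. We first optimise vertex weights so that all vertices have the same triangle degree, a device familiar from the clique density problem~\cite{Ni3,Re}. We then delete a closed neighbourhood and average over its centre, as Shearer~\cite{Sh} did for triangle-free graphs. The only obstacle to the induction is a term counting induced copies of $K_{1,3}$. We control it by summing two explicit squares over all triangles. This step is in the spirit of~\cite{Ra}, but the calculation does not grow with $l$.

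For $(4,3)$, our first estimate is Nikiforov's~\cite{Ni2}, written for the complement. The new step removes his regularity assumption, by applying the Motzkin--Straus inequality to the positive and negative parts of the deviation of the degrees.

\section{Notation}

We write $P_j$ and $C_j$ for the path and the cycle on $j$ vertices, $K_4^-$ for $K_4$ minus an edge, $K_3^+$ for a triangle with a pendant edge, and $+$ for disjoint union. In a graph $G$, the relation $x\sim y$ means that $x$ and $y$ are adjacent \emph{or equal}. Thus $N(v)=N_G(v)=\{x: x\sim v\}$ is the closed neighbourhood of $v$.

A \emph{weighting} of $G$ is a function $\mu:V(G)\to[0,\infty)$. Tuples of vertices are ordered and may have repeated entries. The weight of a tuple is the product of the weights of its entries. The weight of a set (of vertices or of tuples) is the sum of the weights of its members. Put
\begin{gather*}
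 W=\mu(V(G)),\qquad d(v)=\mu(N(v)),\\
 t(v)=\sum_{x,y\in N(v),\ x\sim y}\mu(x)\mu(y),\qquad T=\sum_v\mu(v)t(v).
\end{gather*}
So $T$ is the weight of all \emph{triangular triples}, by which we mean triples $(x_1,x_2,x_3)$ with $x_i\sim x_j$ for all $i,j$.

\begin{lemma}[Motzkin and Straus~\cite{MS}]\label{lm:MS}
In a $K_{r+1}$-free weighted graph of total weight $W$, the ordered pairs of adjacent vertices have weight at most $(1-1/r)W^2$.
\end{lemma}

If $\alpha(G)\le r$, then Lemma~\ref{lm:MS}, applied to the complement of $G[N(v)]$, gives
\begin{equation}\label{eq:dt}
 t(v)\le d(v)^2\le r\,t(v).
\end{equation}

\section{Lower Bounds in Theorem~\ref{th:asympt}}

\subsection{Case $(k,l)=(4,3)$}

Let $G$ have order $n$ and $\alpha(G)<3$, so that $H=\OO G$ is triangle-free. Let $x_1,\dots,x_4$ be independent uniform vertices and let $q$ be the probability that they span no edge of $H$. Since $q=P(K_4,G)/\binom n4+O(1/n)$, the next lemma gives the required bound.

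\begin{lemma}\label{lm:43}
Let $\rho(v)$ be the degree of $v$ in $H$ divided by $n$. Then
$$
 q\ge\min\left\{\frac{81}{625},\ \ \frac3{25}+\frac1{10}\,\E\Big(\rho-\frac25\Big)^2\right\}.
$$
\end{lemma}

\begin{proof}
The neighbours of a vertex in $H$ form an independent set, so $q\ge\rho(v)^4$ for every $v$. We may therefore assume that $\rho\le 3/5$ everywhere.

Let $h_{ij}$ be the indicator of $x_ix_j\in E(H)$. Put
$$
 p=\E\rho,\qquad \lambda=\E\, h_{12}h_{23}h_{34}=\E\, h_{12}\rho(x_1)\rho(x_2),\qquad \kappa=\E\, h_{12}h_{23}h_{34}h_{14}.
$$
Expand $q=\E\prod_{i<j}(1-h_{ij})$. All terms containing a triangle vanish, so
$$
 q=1-6p+12\,\E\rho^2+3p^2-4\,\E\rho^3-12\lambda+3\kappa.
$$
If $h_{12}=1$, then $h_{1j}+h_{2j}\le1$ for $j=3,4$. Hence
$$
 0\le \E\, h_{12}h_{34}(1-h_{13}-h_{23})(1-h_{14}-h_{24})=p^2-4\lambda+2\kappa,
$$
and consequently
\begin{equation}\label{eq:q}
 q\ge 1-6p+\tfrac32p^2+12\,\E\rho^2-4\,\E\rho^3-6\lambda.
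\end{equation}

Write $\rho=\frac25+u$ and $\beta=\E\, h_{12}u(x_1)u(x_2)$. Then
$$
 \lambda=\beta+\tfrac45\,\E u^2+\tfrac{12}{25}\,\E u+\tfrac{8}{125}.
$$
On substituting into~\eqref{eq:q}, the terms linear in $\E u$ cancel and we get
$$
 q\ge \tfrac3{25}+\tfrac32(\E u)^2+\tfrac{12}5\,\E u^2-4\,\E u^3-6\beta.
$$
Let $u_+$ and $u_-$ be the positive and negative parts of $u$. We have $u(x)u(y)\le u_+(x)u_+(y)+u_-(x)u_-(y)$, so two applications of Lemma~\ref{lm:MS} with $r=2$ give
$$
 \beta\le\frac{(\E u_+)^2+(\E u_-)^2}2=\frac{(\E u)^2+(\E|u|)^2}4\le\frac{(\E u)^2+\E u^2}4.
$$
Thus $q\ge\frac3{25}+\E\, u^2(\frac9{10}-4u)$. The lemma follows because $u\le\frac15$.
\end{proof}

\subsection{Cases $k=3$ and $l\le 7$}

If all weights equal $1$, then $T=6P(K_3,G)+O(n^2)$. So it suffices to prove the following statement and to take $r=l-1$.

\begin{theorem}\label{th:weighted}
Let $1\le r\le 6$. Every weighted graph $G$ with $\alpha(G)\le r$ satisfies $T\ge W^3/r^2$.
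\end{theorem}

The induction step is contained in the next lemma.

\begin{lemma}\label{lm:key}
Let $2\le r\le6$ and assume Theorem~\ref{th:weighted} for $r-1$. Let $G$ be a weighted graph with $\alpha(G)\le r$, $W\ge r$ and $t(v)=1$ for all $v$. Then $\sum_v\mu(v)(d(v)-1)^2=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:weighted}, assuming Lemma~\ref{lm:key}]
We use induction on $r$, the case $r=1$ being trivial. Given $G$, choose a weighting with $W=1$ that minimises $T$, and delete the vertices of weight zero. As $\partial T/\partial\mu(v)=3t(v)$, the function $t$ is now constant. Rescale the weights so that $t=1$. Then $T=W$, and we have to show that $W\le r$.

Suppose that $W>r$. By Lemma~\ref{lm:key}, $d(v)=1$ for every $v$. Since also $t(v)=1$, every closed neighbourhood is a clique of weight $1$. So $G$ is a disjoint union of such cliques and $W=\alpha(G)\le r$, a contradiction.
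\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:key}]
For a vertex $v$, write $d=d(v)$ and $\delta=\delta(v)=d-1$. By~\eqref{eq:dt},
\begin{equation}\label{eq:range}
 0\le\delta\le\sqrt r-1<3/2.
\end{equation}

Let $H_v$ be the complement of $G[N(v)]$. It is $K_7$-free. For a graph $X$ on $\{1,\dots,m\}$, the \emph{$X$-count} at $v$ is the weight of those tuples $(u_1,\dots,u_m)\in N(v)^m$ for which $u_iu_j\in E(H_v)$ holds exactly when $ij\in E(X)$. It does not depend on the labelling of $X$. We name the counts as follows, suppressing $v$:
$$
 \begin{array}{c|cccc}
 X&K_2&K_2+K_1&P_3&K_3\\ \hline
 \text{count}&e&A&B&K
 \end{array}
$$
$$
 \begin{array}{c|cccccccc}
 X&K_4&K_4^-&C_4&K_3^+&P_4&K_2+K_2&K_3+K_1&P_3+K_1\\ \hline
 \text{count}&Q&D&C&R&L&M&J&I
 \end{array}
$$
Since $t(v)=1$, we have $e=d^2-1=\delta(2+\delta)$. Classifying the ways to add a vertex to an edge, a vertex to a triangle, and an edge to an edge of $H_v$, we obtain
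\begin{equation}\label{eq:products}
 \begin{aligned}
 de&=A+2B+K,\\
 dK&=Q+3D+3R+J,\\
 e^2&=Q+4D+2C+4R+4L+M.
 \end{aligned}
\end{equation}
For an ordered edge of $H_v$, let $w$ be the weight of the common neighbours of its ends in $H_v$. The weighted sums of $1$, $w$ and $w^2$ over the ordered edges are $e$, $K$ and $Q+D$. Summing $(w-z)^2\ge0$ gives
\begin{equation}\label{eq:CS}
 2zK\le Q+D+z^2e\qquad\text{for every real $z$}.
\end{equation}

Now consider a triangular triple $(x_1,x_2,x_3)$ of $G$ and the three sets $N(x_1)$, $N(x_2)$, $N(x_3)$. Let $\tau$ be the weight of the vertices lying in all three sets, $a_i$ the weight of those lying in the other two but not in $N(x_i)$, and $b$ the weight of those lying in $N(x_1)$ only. Thus
\begin{equation}\label{eq:venn}
 1+\delta(x_1)=\tau+a_2+a_3+b.
\end{equation}
For a function $\phi$ on triangular triples, define
$$
 \av{\phi}_v=\sum_{x_2,x_3\in N(v),\ x_2\sim x_3}\mu(x_2)\mu(x_3)\,\phi(v,x_2,x_3),\qquad
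 \av{\phi}=\sum_v\mu(v)\av{\phi}_v .
$$
Then $\av1_v=1$. The sum $\av\phi_v$ is unchanged when $x_2$ and $x_3$ are exchanged, and $\av\phi$ is unchanged under every permutation of $x_1,x_2,x_3$.

When $x_1=v$, the pair $(x_2,x_3)$ runs over the non-adjacent (possibly equal) pairs of $H_v$. In $H_v$, the numbers $a_2$, $a_3$ and $b$ are the weights of the vertices adjacent to $x_2$ only, to $x_3$ only, and to both. Therefore
\begin{equation}\label{eq:moments}
 \begin{aligned}
 \av{a_2}_v&=A,&\av{a_2^2}_v&=J+I,&\av{a_2a_3}_v&=L+M,\\
 \av{b}_v&=B,&\av{b^2}_v&=D+C,&\av{a_2b}_v&=R+L.
 \end{aligned}
\end{equation}
In each of the four sums, the first term arises when the two added vertices are adjacent in $H_v$ and the second when they are not. The sets measured by $a_2$ and $b$ consist of $H_v$-neighbours of $x_2$, so they span no $K_6$ in $H_v$. By Lemma~\ref{lm:MS}, in either set the adjacent pairs weigh at most four times as much as the remaining pairs. Hence
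\begin{equation}\label{eq:turan}
 J\le 4I,\qquad D\le 4C.
\end{equation}

Finally, put $s=s(v)=\av{a_1-a_2}_v$. By symmetry,
\begin{equation}\label{eq:s}
 \sum_v\mu(v)s(v)=0.
\end{equation}
We now derive three inequalities, the first from the induction hypothesis and the other two from squares. All decimals below are exact.

\begin{claim}\label{cl:ind}
Let $S_0=K-3.6\,\delta^2-0.96\,\delta^3$. Then $S_0+3s\ge0$ for every $v$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $T'$ be the weight of the triangular triples that avoid $N(v)$. Recall that $t=1$ and $T=W$. Inclusion--exclusion, followed by~\eqref{eq:venn}, \eqref{eq:moments} and~\eqref{eq:products}, gives
\begin{align*}
 T'&=W-3d+3\av{\tau+a_1}_v-\av{\tau}_v\\
 &=W-3d+2(d-2A-B)+3(A+s)\\
 &=W-d-de+K+3s\ =\ W-d^3+K+3s.
\end{align*}
Put $m=r-1$. As $\alpha(G-N(v))\le m$, we have $T'\ge (W-d)^3/m^2$. For fixed $d$, the function $(W-d)^3/m^2-W$ increases for $W\ge r$, because
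$$
 W-d\ge r-\sqrt r\ge(2-\sqrt2)\,m>m/\sqrt3 .
$$
It follows that
$$
 K+3s\ge \frac{(m-\delta)^3}{m^2}-(m+1)+(1+\delta)^3
 =3\delta^2+\delta^3+\frac{3\delta^2}m-\frac{\delta^3}{m^2}.
$$
By~\eqref{eq:range}, the right-hand side is non-increasing in $m\ge1$. Its value at $m=5$ is $3.6\,\delta^2+0.96\,\delta^3$.
\end{proof}

\begin{claim}\label{cl:squares}
Let
\begin{align*}
 S_1&=4\delta^2-4\delta(de-K)+4D+4C+4R+6L+2M-J-I,\\
 S_2&=D+C-2R+2M-J-I.
\end{align*}
Then $\sum_v\mu(v)S_1\ge0$ and $\sum_v\mu(v)(S_2-2\delta s)\ge0$.
\end{claim}

\begin{proof}[Proof of Claim]
Inside the brackets, $\delta$ stands for $\delta(x_1)$. We remove $a_1$ by symmetry and then $\tau$ by~\eqref{eq:venn}:
\begin{align*}
 0&\le\av{(2\tau-2+a_1+a_2+a_3)^2}\\
 &=\av{4(\tau-1)^2+6(\tau-1)(a_2+a_3)+3a_2^2+6a_2a_3}\\
 &=\av{4\delta^2-4\delta(a_2+2b)+4b^2+4a_2b+2a_2a_3-a_2^2}.
\end{align*}
By~\eqref{eq:moments} and $A+2B=de-K$, this equals $\sum_v\mu(v)S_1$.

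Next, $b=(\delta-a_2)+(1-\tau-a_3)$ by~\eqref{eq:venn}. Exchanging $x_1$ and $x_2$ shows that $\av{(a_1-a_2)(1-\tau-a_3)}=0$. Since $\av{a_1^2}=\av{a_2^2}$ and $\av{a_1a_2}=\av{a_2a_3}$, we get
\begin{align*}
 0\le\av{(a_1-b)^2}&=\av{(a_2-b)^2}-2\av{(a_1-a_2)(\delta-a_2)}\\
 &=\av{b^2-2a_2b+2a_2a_3-a_2^2}-2\sum_v\mu(v)\delta s.
\end{align*}
By~\eqref{eq:moments}, this equals $\sum_v\mu(v)(S_2-2\delta s)$.
\end{proof}

Set
$$
 \Lambda=\Big(1+\frac{4\delta}{75}\Big)S_0+0.72\,S_1+0.08\,S_2.
$$
Sum Claim~\ref{cl:ind} over $v$ with coefficients $\mu(v)(1+4\delta/75)$, and add the two inequalities of Claim~\ref{cl:squares} with coefficients $0.72$ and $0.08$. The terms with $\delta s$ cancel, and those with $s$ vanish by~\eqref{eq:s}. Thus
\begin{equation}\label{eq:Lambda}
 \sum_v\mu(v)\Lambda\ge0,
\end{equation}
and the lemma is a consequence of the following claim.

\begin{claim}\label{cl:local}
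For every $v$ we have $\Lambda\le-0.004\,\delta^2$.
\end{claim}

\begin{proof}[Proof of Claim]
By~\eqref{eq:products}, $K=Q+3D+3R+J-\delta K$. We substitute this for the one occurrence of $K$ in $\Lambda$ that is not multiplied by $\delta$, and we use $de=\delta(1+\delta)(2+\delta)$. The result is
\begin{align*}
 \Lambda={}&\tfrac{29}{15}\,\delta K+Q+5.96D+2.96C+5.72R+4.32L+1.6M\\
 &+0.2(J-4I)-\delta^2(6.48+9.792\,\delta+2.9312\,\delta^2).
\end{align*}
The term $0.2(J-4I)$ is non-positive by~\eqref{eq:turan}. Let $(x,y)=(0.5,\,1.6)$ if $\delta\le1/6$, and $(x,y)=(0.63,\,1.63)$ otherwise. Inequality~\eqref{eq:CS} with $z=29\delta/(30x)$ gives
$$
 \tfrac{29}{15}\,\delta K\le x(Q+D)+\tfrac{841}{900x}\,\delta^2e.
$$
Moreover,
$$
 (1+x)Q+(5.96+x)D+2.96C+5.72R+4.32L+1.6M\le ye^2.
$$
To see this, expand $e^2$ by~\eqref{eq:products}. The coefficients of $Q,R,L,M$ can be compared directly. For $D$ and $C$ we need $0.06D\le0.24C$ in the first case and $0.07D\le0.3C$ in the second, and both follow from~\eqref{eq:turan}. Hence
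$$
 \Lambda\le\delta^2\Big(y(2+\delta)^2+\tfrac{841}{900x}\,\delta(2+\delta)-6.48-9.792\,\delta-2.9312\,\delta^2\Big).
$$
As $841/450<1.87$ and $841/567<1.484$, the bracket is at most
\begin{align*}
 -0.08+0.348\,\delta+0.5388\,\delta^2&\qquad\text{if } 0\le\delta\le1/6,\\
 0.04-0.304\,\delta+0.1828\,\delta^2&\qquad\text{if } 1/6<\delta\le3/2.
\end{align*}
Each quadratic is convex and is less than $-0.004$ at both ends of its interval.
\end{proof}

This completes the proof of Lemma~\ref{lm:key}, and with it that of Theorem~\ref{th:asympt}.
\end{proof}

\section{Proving the Stability Property}

Throughout this section, $G$ is as in Theorem~\ref{th:stab}.

\subsection{Case $(k,l)=(4,3)$}

As $81/625>3/25$, Lemma~\ref{lm:43} gives $\E(\rho-\frac25)^2=o(1)$. After deleting $o(n)$ vertices, we may assume that every degree of $H=\OO G$ is $(\frac25+o(1))n$. The graph $H$ is not bipartite, since otherwise $q\ge1/8$.

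We now use the argument of Andr\'asfai, Erd\H os and S\'os~\cite{AES}. Take a shortest odd cycle of $H$, of length $j\ge5$. It has no chords. No other vertex has three neighbours on it: they would cut the cycle into three arcs of length at least $2$, and an odd one among these arcs would yield a shorter odd cycle. So the degrees on the cycle sum to at most $2n$. It follows that $j=5$ and that all but $o(n)$ vertices have exactly two neighbours on the cycle.

Denote the cycle by $u_0\dots u_4$, with indices modulo $5$, and let $V_i$ be the set of common neighbours of $u_{i-1}$ and $u_{i+1}$ in $H$. These five sets are disjoint and cover all but $o(n)$ vertices. The degree of $u_i$ shows that $|V_{i-1}|+|V_{i+1}|=(\frac25+o(1))n$ for each $i$, so every $|V_i|$ is $(\frac15+o(1))n$. The set $V_i\cup V_{i+2}$ is independent in $H$, because it consists of neighbours of $u_{i+1}$. The degrees then force all but $o(n^2)$ pairs between $V_i$ and $V_{i+1}$ to be edges of $H$. Thus $G$ is $o(n^2)$-close to a uniform expansion of $\OO{C_5}\cong C_5$.

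\subsection{Cases $k=3$ and $l\le 7$}

Let $r=l-1$ and give every vertex weight $r/n$. Then $W=r$ and $T=r+o(1)$, and all quantities in the proof of Lemma~\ref{lm:key} are bounded by absolute constants.

\begin{claim}\label{cl:almost}
We have $\sum_v\mu(v)(t(v)-1)^2=o(1)$ and $\sum_v\mu(v)(d(v)-1)^2=o(1)$.
\end{claim}

\begin{proof}[Proof of Claim]
By Theorem~\ref{th:weighted}, every weighting of $G$ satisfies $T\ge W^3/r^2\ge 3W-2r$. Apply this to the weights $\mu(v)\big(1-\e(t(v)-1)\big)$, where $\e>0$ is a small constant. We obtain
$$
 0\le o(1)-3\e\sum_v\mu(v)(t(v)-1)^2+O(\e^2).
$$
Since $\e$ can be arbitrarily small, the first statement follows.

Put $\eta_v=|t(v)-1|$ and $\eta=\sum_v\mu(v)\eta_v=o(1)$. The proof of Lemma~\ref{lm:key} used the hypothesis $t=1$ in three ways.
\begin{itemize}
\item It gave $T=W$ and $\sum_{x\in N(v)}\mu(x)t(x)=d$. These now hold up to $O(\eta)$.
\item It gave $\av1_v=1$ and $e=\delta(2+\delta)$. These now hold up to $O(\eta_v)$.
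\item It gave~\eqref{eq:range}. By~\eqref{eq:dt}, $\delta$ is now within $O(\eta_v)$ of $[0,\sqrt r-1]$, so our polynomial inequalities in $\delta$ hold up to $O(\eta_v)$. (Monotonicity in $W$ is not needed, as $W=r$.)
\end{itemize}
Hence~\eqref{eq:Lambda} holds up to $O(\eta)$ and Claim~\ref{cl:local} holds up to $O(\eta_v)$. Together they give $\sum_v\mu(v)\delta^2=O(\eta)$.
\end{proof}

By Claim~\ref{cl:almost}, $\sum_v\mu(v)(d(v)^2-t(v))=o(1)$, which says that $G$ has $o(n^3)$ induced copies of $P_3$. So all but $o(n)$ vertices $v$ are \emph{typical} in the following sense: $|N(v)|=n/r+o(n)$ and $v$ lies in $o(n^2)$ induced copies of $P_3$, with error terms independent of $v$. For a typical $v$, the set $N(v)$ spans $o(n^2)$ non-edges and sends $o(n^2)$ edges to the rest of $G$. In particular, all but $o(n)$ vertices outside $N(v)$ have $o(n)$ neighbours in $N(v)$.

We can therefore choose typical vertices $v_1,\dots,v_r$ one at a time so that $|N(v_i)\cap N(v_j)|=o(n)$ for $i<j$; at each step there are at least $n/r-o(n)$ candidates. Up to $o(n)$ vertices, the sets $N(v_i)$ partition $V(G)$ into $r$ equal parts. Only $o(n^2)$ pairs are non-edges inside a part or edges between parts. This proves Theorem~\ref{th:stab}.

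\section{Exact Result}

We deduce Theorem~\ref{th:exact} from Theorem~\ref{th:stab}. As in~\cite{DHMNS,PV}, we examine how a single vertex can be attached to the approximate structure. The argument is short because each graph $F$ in~\eqref{eq:cases} is vertex-transitive and has the following properties, which are clear for $\OO K_{l-1}$ and for $C_5$.
\begin{enumerate}
\item[(a)] If $X\subseteq V(F)$ and $\alpha(F-X)<l-1$, then $X\supseteq N_F(i)$ for some $i$.
\item[(b)] If $i\ne j$, then $N_F(i)\not\subseteq N_F(j)$.
\item[(c)] If $j\in N_F(i)$, then $F$ has an independent set of size $l-2$ outside $N_F(i)\cup N_F(j)$.
\end{enumerate}

Let $G$ be extremal, of order $n\to\infty$. By Theorem~\ref{th:stab}, $G$ differs from a uniform expansion of $F$, with parts $V_i$, in at most $\gamma n^2$ pairs, where $1/n\le\gamma=o(1)$. Call these pairs \emph{wrong}. All error terms below are uniform over the vertices.

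\begin{claim}\label{cl:clone}
Every vertex of $G$ is in at most $(c_{k,l}+o(1))\binom n{k-1}$ copies of $K_k$.
\end{claim}

\begin{proof}[Proof of Claim]
By averaging, some vertex $y$ satisfies the bound. Replace any other vertex $x$ by a twin of $y$ adjacent to $y$. This does not increase the independence number, and the new vertex lies in at most $O(n^{k-2})$ more $k$-cliques than $y$ did. Since $G$ is extremal, $x$ satisfies the bound too.
\end{proof}

\begin{claim}\label{cl:type}
For every vertex $x$ there is $i(x)\in V(F)$ such that $N_G(x)$ differs from $\bigcup_{j\in N_F(i(x))}V_j$ in $o(n)$ vertices.
\end{claim}

\begin{proof}[Proof of Claim]
Let $X=\{j:|V_j\setminus N_G(x)|\le\gamma^{1/3}n\}$. Suppose that $F-X$ has an independent set of size $l-1$. Pick a random non-neighbour of $x$ in each of the corresponding parts. Any two of them form a wrong pair with probability at most $\gamma^{1/3}$. So for some choice they form, together with $x$, an independent set of size $l$ in $G$, which is impossible.

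By (a), $X\supseteq N_F(i)$ for some $i=i(x)$. Thus $x$ is adjacent to all but $o(n)$ vertices of $\bigcup_{j\in N_F(i)}V_j$. As $F$ is vertex-transitive, this already puts $x$ into $(c_{k,l}-o(1))\binom n{k-1}$ copies of $K_k$. If $x$ had $\Omega(n)$ neighbours in any other part, it would lie in $\Omega(n^{k-1})$ further copies, contrary to Claim~\ref{cl:clone}.
\end{proof}

Let $U_i=\{x:i(x)=i\}$. By (b), a vertex of $U_i\cap V_j$ with $i\ne j$ lies in $\Omega(n)$ wrong pairs. Hence $U_i$ and $V_i$ differ in $o(n)$ vertices. Consequently, every vertex of $U_i$ has only $o(n)$ neighbours in each $U_h$ with $h\notin N_F(i)$.

Suppose that two distinct vertices $x\in U_i$ and $y\in U_j$ with $j\in N_F(i)$ are non-adjacent. Let $\{h_1,\dots,h_{l-2}\}$ be the independent set given by (c). Choose $z_1\in U_{h_1},\dots,z_{l-2}\in U_{h_{l-2}}$ in turn, each non-adjacent to $x$, to $y$ and to the vertices chosen before it. Only $o(n)$ vertices are excluded at each step. We obtain an independent set of size $l$, a contradiction. So $G$ contains the expansion of $F$ with parts $U_i$, and Theorem~\ref{th:exact} is proved.

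\section{Concluding Remarks}

The assumption $r\le6$ enters the proof of Theorem~\ref{th:weighted} through~\eqref{eq:range}, \eqref{eq:turan} and the constants in Claim~\ref{cl:ind}. Some restriction is necessary, since $c_{3,l}<(l-1)^{-2}$ for $l\ge2074$ by~\cite{DHMNS}. There is little room in Claim~\ref{cl:local}, and we have not been able to extend the argument to $r=7$.

For $(5,3)$, $(6,3)$ and $(7,3)$ we know no proof that avoids flag algebra certificates. In the first of these cases the extremal graphs are again expansions of $C_5$, so our deduction of the exact result from stability applies unchanged. What is missing is an analogue of Lemma~\ref{lm:43} for five vertices. In the other two cases the extremal graphs are expansions of the complement of the Clebsch graph~\cite{PV}, and a proof by hand seems to need a different idea.

\end{document}
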